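\documentclass[10pt]{amsart}
\usepackage[hmargin=33mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\mf}{\mathfrak}
\newcommand{\wh}{\widehat}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bT}{\mathbb T}
\newcommand{\GG}{G_{\mathrm{gr}}}
\newcommand{\lc}{\underline{\Gamma}}
\newcommand{\IndCoh}{\mathrm{QC}^!}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\DL}{\mathrm{DL}}
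\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\asp}{M^{\mathrm{asp}}}
\newcommand{\dmod}{\text{-}\mathrm{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tr}{tr}

\title{Coherent Springer Theory via the Bruhat Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben-Zvi, Chen, Helm and Nadler proved that the derived endomorphism algebra of
the coherent Springer sheaf is the affine Hecke algebra. Their argument combines
Bezrukavnikov's equivalence, the Kazhdan--Lusztig isomorphism and the theory of
traces of monoidal categories. We give a direct proof that uses none of these.
A count of weights shows that each Bruhat cell contributes a single free
generator to the endomorphism algebra, in degree zero. A Jacobian calculation
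then identifies the algebra, through its action on global sections, with the
algebra of Demazure--Lusztig operators.

The proof applies to every connected reductive group, with the parameter either
generic or specialized at any $q\neq 1$. It includes the statements on the
anti-spherical module and on parabolic induction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to prove the main theorem of \cite{BCHN} by a
calculation in coherent cohomology. We recall its context, state it in
Section~\ref{sec statement}, and compare our argument with earlier ones in
Section~\ref{sec methods}.

Throughout, $k$ is an algebraically closed field of characteristic zero. Fiber
products, functors and $\Hom$ complexes are derived.

\subsection{Springer theory and affine Hecke algebras}

Let $G$ be a connected reductive group over $k$, with Lie algebra $\mf g$,
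nilpotent cone $\cN$ and Springer resolution $\widetilde\cN$. Put
$\GG=G\times\Gm$, where $\Gm$ scales $\mf g$ with weight $-1$. In classical
Springer theory, the group algebra of the Weyl group is the endomorphism algebra
of the direct image of the constant sheaf on $\widetilde\cN$. For the affine
Hecke algebra $\cH$, Kazhdan--Lusztig and Ginzburg found a description of
another kind \cite{KL,CG}: when $G$ has simply connected derived subgroup, $\cH$
is the $\GG$-equivariant $K$-group of the Steinberg variety.

Ben-Zvi, Chen, Helm and Nadler showed that $\cH$ too is the endomorphism algebra
of a direct image, once the Springer resolution is replaced by its loop space.
When $q$ is a prime power, modules over the specialization $\cH_q$ form the
principal block of a $p$-adic group dual to $G$. Their theorem therefore places
this block inside sheaves on a stack of Langlands parameters, as Hellmann had
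independently conjectured \cite{He}.

\subsection{The coherent Springer correspondence}\label{sec statement}

Write $\cL$ for the derived loop space, $\cL_q$ for the derived fixed points of
$q\in\Gm(k)$, and $\wh\cN$ for the formal completion of $\mf g$ along $\cN$.

\begin{defn}[\cite{BCHN}]
The \emph{coherent Springer sheaves} $\cS$ and $\cS_q$ are the direct images of
the structure sheaves under
\[
\cL(\widetilde\cN/\GG)\longrightarrow\cL(\wh\cN/\GG),\qquad
\cL_q(\widetilde\cN/G)\longrightarrow\cL_q(\wh\cN/G).
\]
\end{defn}

The following is \cite[Theorem 4.12]{BCHN}, announced there as Theorems 1.7
and 1.9.

\begin{thm}[Theorem~\ref{main}]\label{intro main}
Let $q\in k^\times$ with $q\neq1$.
\begin{enumerate}
\item The dg algebras $\End(\cS)$ and $\End(\cS_q)$ have cohomology only in
degree zero, and are isomorphic to $\cH$ and $\cH_q$. Hence there are fully
faithful functors
\[
\DL:\cH\dmod\hookrightarrow\IndCoh(\cL(\wh\cN/\GG)),\qquad
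\DL_q:\cH_q\dmod\hookrightarrow\IndCoh(\cL_q(\wh\cN/G))
\]
sending the free module to $\cS$ and $\cS_q$.
\item The image of the anti-spherical module under $\DL$ is
$\DL\circ\DL^R(\omega)$, where $\omega$ is the dualizing sheaf and $\DL^R$ is
the right adjoint. The same holds for $\DL_q$. If $q$ is not a root of unity,
the image under $\DL_q$ is $\omega_{\cL_q(\cN/G)}\simeq\cO_{\cL_q(\cN/G)}$, and
it is a direct summand of $\cS_q$.
\item For a standard parabolic $P$ with Levi quotient $M$, both functors carry
induction from the affine Hecke algebra of $M$ to pull-push along the
correspondence of loop spaces defined by $M\leftarrow P\to G$.
\end{enumerate}
\end{thm}

We also recover the comparison of $K$-theory with Hochschild homology in
\cite[Theorem 1.4]{BCHN}; see Corollary~\ref{cor HH}. It plays no part in our
proof of Theorem~\ref{intro main}. In \cite[Section 5]{BCHN} the theorem is
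combined with the theory of types to treat all smooth representations of
$\mathrm{GL}_n$. We have nothing to add to that deduction.

\subsection{Methods}\label{sec methods}

The proof in \cite{BCHN} has three stages. The calculation of a categorical
trace \cite{BNP} and a comparison of iterated traces \cite{GKRV} identify
$\End(\cS)$ with the Hochschild homology of coherent sheaves on the Steinberg
stack. Bezrukavnikov's equivalence \cite{Be} then provides a semiorthogonal
decomposition, which equates this homology with $K$-theory. Finally the
Kazhdan--Lusztig theorem names the answer, with a further argument for groups
whose derived subgroup is not simply connected. Zhu's tame correspondence
\cite{Zh}, which goes much further, also rests on Bezrukavnikov's equivalence
and categorical traces.

\subsubsection{Outline}
Write $\cS=\pi_*\cO_X$, where $\pi:X\to Y$ is the looped Springer map. Let $T$
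be a maximal torus, $W$ the Weyl group, and $R=\cO(T\times\Gm)$. By Grothendieck
duality, $\End(\cS)$ is the complex of sections of the dualizing sheaf of
$X\times_YX$. Our proof has two steps.

First, we filter this complex by supports along the Bruhat strata. A single
cocharacter contracts every stratum and expands every normal direction,
including the derived ones. It follows that the stratum indexed by $w$
contributes only the $R$-multiples of its own volume form. So $\End(\cS)$ lies
in degree zero and has an $R$-basis $\{\kappa_w\}$.

Second, we let $\End(\cS)$ act on $\Gamma(Y,\cS)=R$. Over an open subset of $Y$
the map $\pi$ is a $W$-torsor. There the leading coefficient of $\kappa_w$ is a
ratio of two volume forms, and we find
\[
\kappa_w=\Big(\prod_{\alpha>0,\ w^{-1}\alpha<0}
\frac{z-e^{-\alpha}}{1-e^{-\alpha}}\Big)\,w+\text{lower terms},
\]
where $z$ is the coordinate on $\Gm$. For a simple reflection, this formula
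forces the Demazure--Lusztig operator to lie in $\End(\cS)$. For general $w$, it
shows that these operators generate $\End(\cS)$ over $R$. We never have to
compose two kernels or check a braid relation. Parts (2) and (3) of the theorem
are read off from the same action on $R$.

\subsubsection{Relation to earlier work}
Each of these techniques has precedents. Weight estimates for local cohomology
along attracting strata go back to Teleman \cite{Te}, and were developed for
derived stacks by Halpern-Leistner \cite{HL}. The Bruhat filtration is an
instance of the spectral geometric lemma of \cite{GLC} and Hansen--Mann
\cite{HM}; Bertoloni Meli and Koshikawa analyze variants of it by weights
\cite[Section 17]{BK}. The use of a faithful polynomial representation to
recognize $\cH$ comes from \cite{Lu} and \cite[Chapter 7]{CG}, and the
description of $\cH$ by operators with rational coefficients is studied in
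\cite{GKV}.

Two recent papers are closest to ours. Q.~Chen \cite{Ch} works on stacks of
$L$-parameters, where $q$ is a prime power. On suitable blocks, Chen shows that
the Bruhat subquotients of the constant term of an Eisenstein series are Weyl
twists, and computes intertwining operators on the generic locus in terms of
$L$-factors. For such $q$, our Propositions~\ref{devissage} and \ref{leading}
are close relatives of those results. Eberhardt \cite{Eb} compares $K$-theory
with Hochschild homology for fiber products of Bott--Samelson resolutions, by a
weight argument of the same type as our first step.

Our contribution is to obtain the whole of Theorem~\ref{intro main}, including
the algebra structure, by such means. An action on $\cS$ by Demazure operators
was anticipated in \cite[Remark 4.16]{BCHN} as a consequence of the conjecture
that $\cS$ lies in degree zero. Propp has since proved that conjecture
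\cite{Pr}; we do not use it.

\subsection{Assumptions and notation}

\subsubsection{Algebraic geometry}\label{sec AG}
Apart from formal completions, our stacks are quotients of separated derived
schemes of finite presentation by affine algebraic groups. We use the basic
formalism of ind-coherent sheaves $\IndCoh$ on such stacks \cite{GR,DG}.
Coherent complexes are compact, and the global sections functor $\Gamma$
preserves colimits. For proper $f$, the functor $f_*$ is left adjoint to $f^!$
and satisfies base change. We write $\lc_S$ for local cohomology along a closed
substack $S$. Sheaves on the formal completion along $S$ form the full
subcategory of sheaves supported on $S$, and the dualizing sheaf of the
completion corresponds to $\lc_S\,\omega$.

We treat the two halves of Theorem~\ref{intro main} together, using the
following notation for a stack $S$ with a scaling action of $\Gm$.
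\[
\begin{array}{llll}
\text{\emph{graded case}:} & L(S)=\cL(S/\Gm), & \Sigma=\Gm, & C=\Gm;\\[2pt]
\text{\emph{specialized case}:} & L(S)=\cL_q(S), & \Sigma=\{q\},\ q\neq1, & C=1.
\end{array}
\]
Thus $\Sigma$ is the range of the parameter $z$, and $C$ is the scaling group by
which we divide. The functor $L$ preserves fiber products. Given $S\to S'$ and a
loop $\phi\in L(S)$ based at $x$, the definition of $L$ as a fiber product gives
the relative tangent complex
\begin{equation}\label{tangent}
\bT_{L(S)/L(S'),\phi}=\fib\big(1-\phi:\bT_{S/S',x}\to\bT_{S/S',x}\big).
\end{equation}
From now on we drop the subscript $q$ from $\cS_q$, $\cH_q$ and $\DL_q$.

\subsubsection{Representation theory}\label{sec RT}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $\mf n$ be
the Lie algebra of the unipotent radical of $B$, so that
$\widetilde\cN/G=\mf n/B$. As in \cite{CG}, \emph{the roots in $\mf n$ are the
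negative ones}. Let $r=\dim T$, and let $d_1,\dots,d_r$ be the degrees of the
basic invariant polynomials on $\mf g$. Put $R=\cO(T\times\Sigma)$, with
fraction field $K$. For a root $\alpha$ and $w\in W$, define nonzero elements of
$K$ by
\[
c_\alpha=\frac{z-e^{-\alpha}}{1-e^{-\alpha}},\qquad
c_w=\prod_{\alpha>0,\ w^{-1}\alpha<0}c_\alpha .
\]

We use the Bernstein presentation of $\cH$ \cite[Section 7.1]{CG}. The algebra
$\cH$ contains $R$ and the finite Hecke algebra
$\cH^f=\bigoplus_w\cO(\Sigma)T_w$, and the $T_w$ form a basis of $\cH$ as a left
$R$-module. For a simple reflection $s=s_\alpha$ and $f\in R$,
\begin{equation}\label{bernstein}
(T_s+1)(T_s-z)=0,\qquad T_sf-s(f)T_s=(z-1)\frac{f-s(f)}{1-e^{-\alpha}}.
\end{equation}
The \emph{anti-spherical module} is $\asp=\cH\otimes_{\cH^f}\mathrm{sgn}$, where
$\mathrm{sgn}(T_s)=-1$. For a standard Levi subgroup $M$, the algebra $\cH_M$ is
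the subalgebra generated by $R$ and the $T_s$ with $s\in W_M$. We identify left
and right modules by the anti-involution that fixes $R$ and each $T_s$. This
identification respects $\asp$ and induction from $\cH_M$.

\section{Loop spaces of linear quotients}

In this section we establish two lemmas on loop spaces of stacks $V/H$, one on
volume forms and one on cohomology. We let $H$ be either $G$ or a subgroup
$T\ltimes U\subset B$ with $U$ unipotent, and $V\subset\mf g$ an $H$-stable
subspace. Then
\begin{equation}\label{presentation}
L(V/H)=\{(h,z,v)\in H\times\Sigma\times V \;:\; zv-hv=0\}/(H\times C),
\end{equation}
where the braces denote the derived zero locus of a $V$-valued function.

\subsection{Background}

Besides the formalism of Section~\ref{sec AG}, we need one general fact. It is
the derived version of the filtration of local cohomology by the order of the
pole.

\begin{thm}[{\cite[Volume II, Chapter 9, Section 5]{GR}}]\label{pole}
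Let $i:S\to S'$ be a closed immersion with perfect relative cotangent complex,
and let $N=\bT_{S/S'}[1]$ be its normal complex. Then $\lc_S\,\omega_{S'}$ is
the colimit of a sequence $F_0\to F_1\to\cdots$ with
\[
F_0=i_*\omega_S,\qquad
\operatorname{cone}(F_{n-1}\to F_n)\simeq i_*(\Sym^nN\otimes\omega_S).
\]
The map $F_0\to\lc_S\,\omega_{S'}$ is induced by the counit of $(i_*,i^!)$.
\end{thm}

Here $F_n$ is the direct image of the dualizing sheaf of the $n$th infinitesimal
neighborhood of $S$.

\subsection{Volume forms and the generic locus}

\begin{defn}
The nonzero $W$-invariant function
\[
\delta=(z-1)\prod_{\text{all roots }\alpha}(1-e^\alpha)(z-e^\alpha)\in R
\]
extends uniquely to a conjugation-invariant function on $G\times\Sigma$. A
superscript $\circ$ denotes the \emph{generic locus} $\delta\neq0$.
\end{defn}

The generic locus of \eqref{presentation} need not be dense. We will use it only
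to evaluate functions that come from $T\times\Sigma$ or $G\times\Sigma$.

\begin{lemma}\label{volume}
\leavevmode
\begin{enumerate}
\item The map $j:L(0/T)^\circ\to L(V/H)^\circ$ is an isomorphism if
$H\subset B$, and a $W$-torsor if $H=G$.
\item There are trivializations $\vol_{V/H}:\cO\xrightarrow{\sim}\omega_{L(V/H)}$
such that, at $(t,z)\in(T\times\Sigma)^\circ$,
\begin{equation}\label{jacobian}
j^*\vol_{V/H}=\frac{\det(1-t\mid\mf h/\mf t)}{\det(z-t\mid V)}\;\vol_{0/T}.
\end{equation}
In the specialized case, $\vol_{V/H}$ is equivariant for the scaling of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Where $\delta\neq0$, the operator $z-h$ is invertible on $V$. So
$L(V/H)^\circ=(H\times\Sigma)^\circ/(H\times C)$, and $j$ is the quotient by
$H\times C$ of the conjugation map
\[
H/T\times(T\times\Sigma)^\circ\longrightarrow(H\times\Sigma)^\circ .
\]
As no root takes the value $1$ on this locus, the conjugation map is an
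isomorphism for $H\subset B$ and a $W$-torsor for $H=G$. This proves (1).

The smooth stack $(H\times\Sigma\times V)/(H\times C)$ has dimension $\dim V$.
Trivialize the tangent bundle of $H\times\Sigma$ by right translation. Its
determinant then cancels that of $\operatorname{Lie}(H\times C)$, so the
dualizing sheaf of this stack is $\det V^*[\dim V]$. By the adjunction formula,
passing to the derived zero locus \eqref{presentation} multiplies it by
$\det V[-\dim V]$. This defines $\vol_{V/H}$. The equation $zv-hv=0$ is linear
in $v$, so the construction is equivariant for scaling.

On the generic locus the equation is transverse, and the adjunction isomorphism
is the residue map. The residue of $dv$ along $(z-h)v=0$ is
$\det(z-h\mid V)^{-1}$. The differential of the conjugation map at $(1,t)$ is
$(\xi,\eta)\mapsto(1-\mathrm{Ad}\,t)\xi+\eta$, with Jacobian
$\det(1-t\mid\mf h/\mf t)$. This gives \eqref{jacobian} up to a constant sign,
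which we absorb into $\vol_{V/H}$.
\end{proof}

\subsection{Weights}

\begin{defn}\label{def weights}
Let $2\rho^\vee$ be the sum of the positive coroots. By \emph{weights} we mean
weights for the cocharacter of $T\times C$ given by
$a\mapsto(2\rho^\vee(a),a^{-1})$ in the graded case, and by $2\rho^\vee$ in the
specialized case. The weights of a complex are those of its cohomology.
\end{defn}

In the Lie algebra of the group $G$, the root $\alpha$ has weight
$2\operatorname{ht}(\alpha)$. In the vector space $\mf g$, on which $C$ also
acts, all weights are raised by $1$ in the graded case. In both cases the
unipotent radical of $B$ and the vector space $\mf n$ have negative weights.

\begin{lemma}\label{weights}
Suppose $H=T\ltimes U\subset B$ and $V\subset\mf n$.
\begin{enumerate}
\item Pullback from $T\times\Sigma$ is an isomorphism
$R\simeq\Gamma(L(V/H),\cO)$.
\item Let $F$ be a perfect complex on $L(V/H)$ whose fiber at each point
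$(t,z,0)$, with $(t,z)\in T\times\Sigma$, has positive weights. Then
$\Gamma(L(V/H),F)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $L(V/H)=\Spec A/(H\times C)$, where $A$ is the Koszul algebra
\[
A=R\otimes\cO(U)\otimes\Sym(V^*\oplus V^*[1]).
\]
The generators of $A$ over $R$ have positive weights, so $A=R\oplus A_{>0}$.
View a complex $F$ as an equivariant $A$-module. Its global sections are the
$(T\times C)$-invariants in the Chevalley--Eilenberg complex
$F\otimes\bigwedge^\bullet\mf u^*$, and $\mf u^*$ has positive weights. For
$F=A$ the weight zero part of this complex is $R$, which proves (1).

For (2), it is enough to show that the $A$-module $F$ has positive weights.
Its cohomology is finitely generated over $H^0(A)$, so if $F\neq0$ it has a
lowest weight $m$. Then $F\otimes_AA_{>0}$ has weights greater than $m$, and so
$(F\otimes_AR)_m\simeq F_m$. This is a nonzero perfect complex on
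$T\times\Sigma$, and it therefore has a nonzero fiber. The hypothesis gives
$m>0$.
\end{proof}

\section{Volume forms on the looped Steinberg stack}

We now apply Lemma~\ref{weights} to the Bruhat strata of the Steinberg stack.
The outcome is Corollary~\ref{basis}, which will give the vanishing of the
higher self-extensions of $\cS$. Set
\[
X=L(\mf n/B),\qquad Y=L(\mf g/G),\qquad
Z=\mf n/B\times_{\mf g/G}\mf n/B,\qquad D=L(Z)=X\times_YX,
\]
with maps $\pi:X\to Y$ and $p_1,p_2:D\to X$. We let $R$ act on sheaves on $D$
through $p_1$.

\subsection{The contribution of one stratum}

For $w\in W$ put
\[
B_w=B\cap{}^wB,\qquad \mf n_w=\mf n\cap{}^w\mf n,\qquad
Z_w=\mf n_w/B_w,\qquad X_w=L(Z_w).
\]
The stack $Z$ maps to $B\backslash G/B$, and $Z_w$ is the classical preimage of
the double coset of $w$. A classical loop based in a locally closed,
scaling-stable substack lies in that substack. Hence $X_w\to D$ is a locally
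closed immersion, whose image is the preimage of the same double coset. We write
$\vol_X$, $\vol_Y$ and $\vol_w$ for the volume forms on $X$, $Y$ and $X_w$ given
by Lemma~\ref{volume}.

\begin{prop}\label{devissage}
Let $D'\subset D$ be an open substack containing $X_w$ as a closed substack.
Then pushforward gives an isomorphism
\[
R\cdot\vol_w=\Gamma(X_w,\omega_{X_w})\xrightarrow{\ \sim\ }
\Gamma(D',\lc_{X_w}\omega_{D'}).
\]
\end{prop}

\begin{proof}
The equality on the left is Lemma~\ref{weights}(1). Let $N$ be the normal
complex of $X_w$ in $D$. By Theorem~\ref{pole} and the triviality of
$\omega_{X_w}$, it suffices to show that $\Gamma(X_w,\Sym^nN)=0$ for $n\geq1$.
By Lemma~\ref{weights}(2), this follows if $N$ has positive weights at each
point $\phi=(t,z,0)$.

The tangent complex of $V/H$ at the origin is $\mf h[1]\oplus V$. So the tangent
complex of $Z$ at the origin of $Z_w$ is
\[
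\fib(\mf b\oplus{}^w\mf b\to\mf g)[1]\ \oplus\ \fib(\mf n\oplus{}^w\mf n\to\mf g).
\]
The kernels of these two maps make up the tangent complex of $Z_w$. The normal
complex of $Z_w$ in $Z$ at the origin is therefore made up of the cokernels:
\begin{equation}\label{normal}
N'=\mf g/(\mf b+{}^w\mf b)\ \oplus\ \mf g/(\mf n+{}^w\mf n)[-1].
\end{equation}
Here scaling acts only on the second summand. By \eqref{tangent}, we have
$N_\phi=\fib(1-\phi:N'\to N')$.

As a representation of $T\times C$, the complex $N'$ is a sum of shifted root
spaces for positive roots and one copy of $\mf t[-1]$. The root spaces have
positive weights. In the graded case $\mf t[-1]$ has weight $1$. In the
specialized case it has weight $0$, but $1-\phi$ acts on it by the nonzero
scalar $1-q^{-1}$, so it contributes nothing to $N_\phi$. Thus $N_\phi$ has
positive weights in both cases.
\end{proof}

\begin{rmk}
The hypothesis $q\neq1$ is needed here. At $q=1$ the complex $N_\phi$ contains
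$\mf t[-1]\oplus\mf t[-2]$ in weight zero, and the proposition already fails for
$G=\Gm$.
\end{rmk}

\subsection{A basis indexed by the Weyl group}

For a subset $I\subset W$ that is closed downwards in the Bruhat order, let
$D_I\subset D$ be the closed union of the strata $X_w$ with $w\in I$. Put
$E_I=\Gamma(D,\lc_{D_I}\omega_D)$.

\begin{cor}\label{basis}
The complex $\Gamma(D,\omega_D)$ has cohomology only in degree zero. It has an
$R$-basis $\{\kappa_w\}_{w\in W}$ such that $\kappa_w$ is supported on
$D_{\leq w}$ and agrees with the pushforward of $\vol_w$ away from $D_{<w}$.
\end{cor}

\begin{proof}
Let $w$ be maximal in $I$. Then $X_w$ is closed in the complement of
$D_{I\setminus\{w\}}$. The localization triangle and
Proposition~\ref{devissage} give an exact triangle
\[
E_{I\setminus\{w\}}\longrightarrow E_I\longrightarrow R\cdot\vol_w .
\]
By induction each $E_I$ lies in degree zero, so these triangles are short exact
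sequences. Choose $\kappa_w\in E_{\leq w}$ lifting $\vol_w$. Its image in $E_I$
also lifts $\vol_w$ whenever $w$ is maximal in $I$. A second induction shows
that the $\kappa_w$ with $w\in I$ form a basis of $E_I$.
\end{proof}

\subsection{Hochschild homology}

This subsection is not used in the rest of the paper. We work in the graded
case, and replace $Z$ and $Z_w$ by their quotients by scaling.

Recall from \cite{BN} that $HH(\Coh(S))\simeq\Gamma(\cL S,\omega)$, and that a
proper pushforward induces the pushforward of volume forms. This identification
computes the trace of a functor by $!$-restricting its kernel to the diagonal
and taking global sections. For a closed immersion $i:S_0\to S$, the counit
$i_*i^!\to\mathrm{id}$ factors through the projector $\lc_{S_0}$. On kernels,
this factorization is the direct image under the diagonal of
$i_*\omega_{S_0}\to\lc_{S_0}\omega_S\to\omega_S$. Taking traces identifies
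$HH(\Coh_{S_0}(S))$ with $\Gamma(\cL S,\lc_{\cL S_0}\omega)$, compatibly with
pushforward from $S_0$.

\begin{cor}\label{cor HH}
The complex $HH(\Coh(Z))$ has cohomology only in degree zero, and the Chern
character $K_0(\Coh(Z))\otimes k\to HH_0(\Coh(Z))$ is an isomorphism.
\end{cor}

\begin{proof}
Both assertions hold for the smooth stack $Z_w$. Indeed, its Hochschild homology
is $\Gamma(X_w,\cO)=R$. Its $K_0$ is the representation ring of $T\times\Gm$ by
the Thom isomorphism, and the Chern character sends a representation to its
character.

Now let $Z'\subset Z$ be an open substack in which $Z_w$ is closed. The functor
$\Coh(Z_w)\to\Coh_{Z_w}(Z')$ is an isomorphism on $K_0$ by d\'evissage, and on
$HH$ by Proposition~\ref{devissage}. So both assertions hold for
$\Coh_{Z_w}(Z')$. Add the strata one at a time, as in Corollary~\ref{basis}. The
localization sequences are right exact on $K_0$ and, by induction, short exact
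on $HH$. The five lemma completes the proof.
\end{proof}

\section{Endomorphisms of the coherent Springer sheaf}

In this section we compare $\End(\cS)$ and $\cH$ through their actions on $R$,
and deduce the main theorem. The stack $\wh Y=L(\wh\cN/G)$ is the completion of
$Y$ along the locus where the point of $\mf g$ is nilpotent. The map $\pi$ is
proper and lands in this locus. Thus $\cS=\pi_*\cO_X$ is a coherent complex on
$Y$, lying in the full subcategory $\IndCoh(\wh Y)\subset\IndCoh(Y)$. Put
$E=\End(\cS)$. Multiplication by functions gives an algebra map $R\to E$.

\subsection{Two algebras of operators}

We will consider operators on $R$ of the form $f\mapsto\sum_wa_w\,w(f)$, with
$a_w\in K$. By the linear independence of characters, such an operator
determines its coefficients. We say that it has \emph{leading term} $a_ww$ if
$a_w\neq0$ and $a_v=0$ unless $v\leq w$. Operators whose leading terms involve
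distinct elements of $W$ are linearly independent over $R$.

\begin{lemma}\label{polynomial}
The algebra $\cH$ acts faithfully on $\asp=R$. For a simple reflection
$s=s_\alpha$ we have
\begin{equation}\label{DL operator}
T_s=-1+c_\alpha(1-s),
\end{equation}
and $T_w$ has leading term $(-1)^{\ell(w)}c_ww$.
\end{lemma}

\begin{proof}
By \eqref{bernstein}, we have $T_s(f)=-s(f)+(c_\alpha-1)(f-s(f))$, which is
\eqref{DL operator}. For a reduced expression $w=s_1\cdots s_n$, the positive
roots made negative by $w^{-1}$ are the roots $s_1\cdots s_{i-1}(\alpha_i)$.
Multiplying out $T_{s_1}\cdots T_{s_n}$ gives the leading term. The operators
$T_w$ are therefore linearly independent over $R$.
\end{proof}

On the geometric side, $\vol_X$ identifies $\cS$ with $\pi_*\omega_X$.
Adjunction and base change give an isomorphism of left $R$-modules
\begin{equation}\label{kernels}
E\simeq\Hom(\pi_*\cO_X,\pi_*\omega_X)\simeq\Gamma(X,p_{2*}p_1^!\omega_X)
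=\Gamma(D,\omega_D).
\end{equation}
By Corollary~\ref{basis}, $E$ is an ordinary algebra with $R$-basis
$\{\kappa_w\}$. It acts on $\Gamma(Y,\cS)=\Gamma(X,\cO_X)$, which is $R$ by
Lemma~\ref{weights}(1).

\begin{prop}\label{leading}
The operator $\kappa_w$ on $R$ has leading term $c_ww$. In particular, $E$ acts
faithfully on $R$.
\end{prop}

\begin{proof}
The restriction $\Gamma(X,\cO)=R\to\Gamma(X^\circ,\cO)=R[\delta^{-1}]$ is
injective, and \eqref{kernels} commutes with restriction to open substacks of
$Y$. So we may compute over $Y^\circ$. There $\pi$ is a $W$-torsor by
Lemma~\ref{volume}(1), hence finite \'etale. A kernel $\kappa$ therefore acts by
\[
f\longmapsto\tr_{p_1}(p_2^*f\cdot\kappa)/\vol_X,
\]
where $\tr_{p_1}$ is the sum over the fibers of $p_1$.

Use Lemma~\ref{volume}(1) to identify both $X^\circ$ and $X_v^\circ$ with
$L(0/T)^\circ$. On $X_v^\circ$ the map $p_1$ is then the identity, and $p_2$ is
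induced by $v^{-1}$. Thus each $X_v^\circ$ is a section of the finite \'etale
map $p_1$, and $D^\circ=\coprod_vX_v^\circ$. The kernel $\kappa$ acts by
\[
\sum_v a_v\,v,\qquad a_v=\kappa|_{X_v^\circ}\big/p_1^*\vol_X .
\]
For $\kappa=\kappa_w$, Corollary~\ref{basis} gives $a_v=0$ unless $v\leq w$, and
$a_w=\vol_w/p_1^*\vol_X$. By \eqref{jacobian},
\[
a_w=\frac{\det(z-t\mid\mf n/\mf n_w)}{\det(1-t\mid\mf n/\mf n_w)} .
\]
The roots in $\mf n/\mf n_w$ are the $-\alpha$ with $\alpha>0$ and
$w^{-1}\alpha<0$. Hence $a_w=c_w$.
\end{proof}

\subsection{The main theorem}

Let $P\supset B$ be a parabolic subgroup with Levi quotient $M$. We use a
subscript $M$ for the objects attached to $M$. Consider the correspondence
\[
Y_M=L(\mf m/M)\xleftarrow{\ \nu\ }L(\mf p/P)\xrightarrow{\ \mu\ }L(\mf g/G)=Y .
\]
The map $\mu$ is proper, and $\nu$ is quasi-smooth by \eqref{tangent}. So
$\Eis=\mu_*\nu^*$ preserves coherent complexes, and it extends by colimits to
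$\IndCoh$. An element of $\mf p$ is nilpotent exactly when its image in $\mf m$
is nilpotent. Hence $\Eis$ restricts to a functor
$\IndCoh(\wh Y_M)\to\IndCoh(\wh Y)$, which is the pull-push along the completed
correspondence.

\begin{thm}\label{main}
In both the graded and the specialized case, the following hold.
\begin{enumerate}
\item The dg algebra $\End(\cS)$ has cohomology only in degree zero, and there
is a unique isomorphism $\cH\simeq\End(\cS)$ compatible with the actions on $R$.
The functor
\[
\DL=-\otimes_\cH\cS:\cH\dmod\longrightarrow\IndCoh(\wh Y)
\]
is fully faithful, and takes perfect complexes to coherent ones.
\item We have $\DL^R(\omega_{\wh Y})\simeq\asp$. In the specialized case,
suppose that $q^{d_i}\neq1$ for all $i$, as holds if $q$ is not a root of unity.
Then $\cL_q(\cN/G)=\wh Y=Y$, the sheaf $\omega_Y\simeq\cO_Y$ is a direct summand
of $\cS$, and $\DL(\asp)\simeq\cO_Y$.
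\item There is an isomorphism of functors
$\Eis\circ\DL_M\simeq\DL\circ(-\otimes_{\cH_M}\cH)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We have seen that $E$ lies in degree zero. By Lemma~\ref{polynomial} and
Proposition~\ref{leading}, we may regard $\cH$ and $E$ as subalgebras of
$\End_k(R)$, both containing $R$. We show that they coincide.

Let $s=s_\alpha$ be a simple reflection. Then $\kappa_s=c_\alpha s+a$ for some
$a\in K$. The element $b=\kappa_s(1)=c_\alpha+a$ lies in $R$, and
\eqref{DL operator} gives
\[
T_s=b-1-\kappa_s\in E .
\]
Hence $\cH\subset E$. Now expand $T_w$ in the basis $\{\kappa_v\}$. Comparing
leading terms gives
\[
T_w\in(-1)^{\ell(w)}\kappa_w+\sum_{v<w}R\,\kappa_v .
\]
So the $T_w$ also form an $R$-basis of $E$, and $\cH=E$.

Since $\cS$ is compact, the right adjoint $\DL^R=\Hom(\cS,-)$ preserves
colimits. The unit $\mathrm{id}\to\DL^R\circ\DL$ is an isomorphism on the free
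module, and therefore on every module. So $\DL$ is fully faithful. It takes
perfect complexes to coherent ones because $\cS$ is coherent.

\medskip

(2) Let $\tau:\cS\simeq\pi_*\omega_X\to\omega_Y$ be the counit. As $\cS$ is
supported on the nilpotent locus,
\[
\DL^R(\omega_{\wh Y})=\Hom(\pi_*\cO_X,\omega_Y)=\Gamma(X,\omega_X)=R\cdot\vol_X .
\]
That is, this right $\cH$-module lies in degree zero and is freely generated
over $R$ by $\tau$. To identify it with $\asp$, it remains to prove that
$\tau\circ(T_s+1)=0$ for each simple reflection $s=s_\alpha$.

Put $c^-=\prod_{\beta>0}c_{-\beta}$. By \eqref{jacobian}, we have
$\vol_X=(z-1)^rc^-\,\pi^*\vol_Y$ on $X^\circ$. So for $g\in R=\Gamma(Y,\cS)$,
\begin{equation}\label{trace}
\tau(g)|_{Y^\circ}=(z-1)^r\sum_{w\in W}w(c^-g)\cdot\vol_Y .
\end{equation}
Write $\tau\circ(T_s+1)=\tau\circ f$ with $f\in R$. Applying both sides to $g$,
we obtain
\[
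\sum_ww(c^-fg)=\sum_ww\big(c^-c_\alpha\,(g-s(g))\big).
\]
The right side vanishes, because $c^-c_\alpha$ is $s$-invariant and $g-s(g)$ is
anti-invariant. As $g$ is arbitrary, the linear independence of characters gives
$f=0$. This proves that $\DL^R(\omega_{\wh Y})\simeq\asp$.

Now assume that $z=q$ and that $q^{d_i}\neq1$ for all $i$. By Kostant's theorem
\cite{Ko}, the map $\mf g\to\mathbb A^r$ given by the basic invariants is flat,
with scheme-theoretic zero fiber $\cN$. Our assumption says that
$\cL_q(\mathbb A^r)$ is a point. Since $\cL_q$ preserves fiber products,
$\cL_q(\cN/G)=Y$, and so also $\wh Y=Y$.

Consider the composite
\[
\cO_Y\xrightarrow{\ 1\ }\cS\xrightarrow{\ \tau\ }\omega_Y\simeq\cO_Y .
\]
It is multiplication by a function $u$ on $Y$. Each of these maps is equivariant
for the scaling of $\mf g$, by Lemma~\ref{volume}(2). The scaling-invariant part
of the Koszul algebra of $Y$ is $\cO(G)$, so $u\in\cO(G)^G$. We may therefore
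compute $u$ on the generic locus. By \eqref{trace},
\[
u=(q-1)^r\sum_{w\in W}w\Big(\prod_{\beta>0}\frac{1-qe^{-\beta}}{1-e^{-\beta}}\Big)
=(q-1)^r\sum_{w\in W}q^{\ell(w)}=\prod_{i=1}^r(q^{d_i}-1).
\]
The second equality is Macdonald's identity \cite[Theorem 2.8]{Ma}, and the
third is the classical factorization of the Poincar\'e polynomial of $W$. Thus
$u$ is a nonzero constant, and $\omega_Y$ is a summand of $\cS$. In particular
$\omega_Y$ lies in the essential image of $\DL$, so
$\DL(\asp)\simeq\DL\circ\DL^R(\omega_Y)\simeq\omega_Y\simeq\cO_Y$.

\medskip

(3) The maps $P\to M$ and $\mf p\to\mf m$ are smooth and surjective. The
preimages of $B_M$ and $\mf n_M$ under them are $B$ and $\mf n$. Hence
\[
\mf n/B=\mf n_M/B_M\times_{\mf m/M}\mf p/P,\qquad X=X_M\times_{Y_M}L(\mf p/P).
\]
Base change gives $\Eis(\cS_M)\simeq\cS$. So $\Eis$ induces an algebra map
$\iota:\cH_M=\End(\cS_M)\to\End(\cS)=\cH$.

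For coherent $F$, pullback of sections along $\nu$ is a natural map
$\Gamma(Y_M,F)\to\Gamma(Y,\Eis F)$. For $F=\cS_M$ it is the pullback of
functions along $X\to X_M$, which is the identity of $R$. By naturality, $h$ and
$\iota(h)$ act in the same way on $R$ for every $h\in\cH_M$. Formula
\eqref{DL operator} is the same for $M$ as for $G$, and $\cH$ acts faithfully.
Therefore $\iota$ is the standard inclusion. Both algebras lie in degree zero,
so this determines $\iota$ as a map of dg algebras. Since $\Eis$ preserves
colimits, we obtain isomorphisms
\[
\Eis(Q\otimes_{\cH_M}\cS_M)\simeq Q\otimes_{\cH_M}\cS
\simeq(Q\otimes_{\cH_M}\cH)\otimes_\cH\cS,
\]
natural in $Q\in\cH_M\dmod$.
\end{proof}

\subsection{An example in rank one}

\begin{exmp}
For $G=\mathrm{SL}_2$ the numerator of $c_\alpha$ can be seen geometrically. We
work in the graded case. On the open part of $X$ where the vector $v\in\mf n$ is
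nonzero, the defining equation becomes $z=e^{-\alpha}$, and the ring of
functions is $R/(z-e^{-\alpha})$. Endomorphisms of $\cS$ commute with
restriction to open substacks of $Y$, so they must preserve the ideal
$(z-e^{-\alpha})\subset R$. This agrees with \eqref{DL operator}, which reads
\[
T_s+1=(z-e^{-\alpha})\,\frac{1-s}{1-e^{-\alpha}} .
\]
On the quotient $R/(z-e^{-\alpha})$, the operator $T_s$ acts by $-1$.
\end{exmp}

\end{document}
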